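\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title{Quantified nonembeddability by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51F30, 57N35, 52A35}

\begin{abstract}
Adams, Frick, Harrison, Sadovek, and Superdock used Vietoris--Rips metric thickenings to bound from below the discontinuity of injective and almost $r$-injective functions into $\R^d$.
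We deduce their nonembeddability bound and their quantified topological Tverberg theorem, each in one paragraph, from the fact that a spherical set of small diameter lies in an open hemisphere.
The Tverberg-type bound extends to every finite complex that has no almost $r$-embedding, and the accompanying thickness inequality gains a better constant.
\end{abstract}

\maketitle

%=============

\section{Introduction}
\label{sec:intro}

Since the work of van Kampen~\cite{vanKampen} and Flores~\cite{Flores}, the standard way to show that a space $X$ does not embed into $\R^d$ has been to look at the directions of chords.
An injective function $f\colon X \to \R^d$ gives an odd function
\[
    \Phi_f(x,y) = \frac{f(x)-f(y)}{\|f(x)-f(y)\|}
\]
from the space $\Conf_2(X)$ of pairs of distinct points to the sphere $S^{d-1}$.
If no odd function between these spaces is continuous, then neither is~$f$.
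Adams, Frick, Harrison, Sadovek, and Superdock~\cite{AFHSS} made this argument quantitative.
They measure the discontinuity of $f$ by the angle $\alpha(f)$ through which $\Phi_f$ jumps, and they prove the following for compact~$X$.

\begin{theorem} \label{thm:injective}
Let $X$ be a metrizable space or a compact Hausdorff space, and suppose that there is no continuous odd function $\Conf_2(X) \to S^{d-1}$.
Then $\alpha(f) \ge \arccos(-1/d)$ for every injective function $f\colon X \to \R^d$.
\end{theorem}

Their second main result concerns \emph{almost $r$-injective} functions on a simplicial complex, which are those that never take the same value at $r$ points from pairwise disjoint faces.
A continuous one is an \emph{almost $r$-embedding}.
For an $r$-fold analogue $\alpha^{(r)}$ of $\alpha$, they establish the last assertion of the next theorem.

\begin{theorem}[Quantified topological Tverberg] \label{thm:tverberg}
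Let $d \ge 1$ and $r \ge 2$, and let $K$ be a finite simplicial complex with no almost $r$-embedding into $\R^d$.
Then every almost $r$-injective function $f \colon K \to \R^d$ satisfies
\[
    \alpha^{(r)}(f) \ge \arccos\big(\tfrac{-1}{d(r-1)}\big).
\]
In particular, this holds for the simplex $K = \Delta_{(r-1)(d+1)}$ when $r$ is a prime power.
\end{theorem}

The proofs in~\cite{AFHSS}, the only earlier ones we know, pass through spaces of probability measures with the Wasserstein metric.
They extend a lemma of~\cite{GH-BU-VR} on Vietoris--Rips complexes to metric thickenings, and then invoke the homotopy type of the thickened sphere~\cite{AAF}.
The proofs given here take place in Euclidean space and use none of this.
For Theorem~\ref{thm:injective}, the values of $\Phi_f$ lie locally in a hemisphere, and we average the \emph{poles} of these hemispheres instead of the values themselves.
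As a result any open cover will do: it need not be symmetric, and it need not have a uniform scale, which matters because $\Conf_2(X)$ is rarely compact.
For Theorem~\ref{thm:tverberg} we interpolate $f$ itself on a fine subdivision and check that the interpolant is an almost $r$-embedding.
No group action appears, and the topological Tverberg theorem enters only through its statement.

The same interpolant compares the ordinary modulus of discontinuity $\delta(f)$ with the $r$-thickness $\kappa^{(r)}(f)$ of~\cite{AFHSS}.

\begin{theorem} \label{thm:thickness}
For $d$, $r$, and $K$ as in Theorem~\ref{thm:tverberg}, every function $f \colon K \to \R^d$ satisfies
\[
    \delta(f) \ge \kappa^{(r)}(f) \cdot \sqrt{\big(1+\tfrac1d\big)\big(1+\tfrac1{r-1}\big)}.
\]
\end{theorem}

For the simplex, this was obtained in~\cite{AFHSS} with the smaller factor $\sqrt{1+1/(d(r-1))}$.

Our tools are classical.
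Bounds of this kind, with the same constant, begin with the theorem of Dubins and Schwarz~\cite{DS} on odd functions between spheres; see~\cite{GH-BU-VR, LM} for generalizations by way of Vietoris--Rips complexes.
Replacing a mildly discontinuous function by a continuous approximation goes back to Klee~\cite{Klee}, and Adams and Frick~\cite{AF} combined such an approximation with Jung's theorem to prove a discontinuous Brouwer theorem.
Gluing locally admissible vectors by a partition of unity is the selection argument of Michael~\cite{Michael} and Browder~\cite{Browder}.

Section~\ref{sec:background} fixes notation and proves the hemisphere lemma.
Section~\ref{subsec:bound} proves Theorem~\ref{thm:injective} for metrizable spaces, which is the setting of the proof in~\cite{AFHSS} and of all the applications there.
Section~\ref{subsec:nonmetrizable}, on which nothing else depends, treats the remaining compact spaces and shows that the Hausdorff axiom cannot be dropped.
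Theorems~\ref{thm:tverberg} and~\ref{thm:thickness} are proved in Section~\ref{sec:almost}.

%=============

\section{Background and preliminaries}
\label{sec:background}

\subsection*{General}

As in~\cite{AFHSS}, \emph{maps} are continuous and \emph{functions} need not be.
The distance between two unit vectors is the angle between them.
For $n \ge 1$ we put
\[
    \theta_n = \arccos(-1/n),
\]
which is denoted $r_{n-1}$ in~\cite{AFHSS}.

\subsection*{Discontinuity}

Let $\Phi$ be a function from a topological space $Z$ to a metric space.
Its \emph{modulus of discontinuity}~\cite{DS}, written $\delta(\Phi)$, is the infimum of all $t$ such that $Z$ is covered by open sets $U$ with $\diam \Phi(U) \le t$.
If $Z$ is a compact metric space and $\delta(\Phi) < t$, then Lebesgue's covering lemma gives $\rho > 0$ such that
\begin{equation} \label{eq:lebesgue}
    \diam \Phi(T) < t \quad \text{for all } T \subseteq Z \text{ with } \diam T < \rho.
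\end{equation}

\subsection*{Hemispheres}

The following spherical form of Jung's theorem is well known, and it also lies behind \cite[Proposition~5.3]{AAF}.
The computation in its proof is taken from Crabb~\cite[Section~3]{Crabb}.

\begin{lemma} \label{lem:hemisphere}
Let $A$ be a set of unit vectors in an $n$-dimensional Euclidean space with $\diam A < \theta_n$.
Then there is a vector $w$ with $\langle w, a \rangle > 0$ for all $a \in A$.
\end{lemma}

\begin{proof}
We may assume that $A$ is closed, so that $\conv A$ is compact.
By the separation theorem it suffices to show that $0 \notin \conv A$.
Otherwise Carath\'eodory's theorem writes $0$ as a convex combination $\sum_{j=0}^n \lambda_j a_j$ of points of $A$, not necessarily distinct.
Since $\langle a_i, a_j\rangle > -1/n$ for all $i$ and $j$, we get the contradiction
\[
    0 = \Big\langle \sum_{i=0}^n a_i,\ \sum_{j=0}^n \lambda_j a_j \Big\rangle
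      = \sum_{j=0}^n \lambda_j \Big(1 + \sum_{i \ne j} \langle a_i, a_j \rangle\Big) > 0. \qedhere
\]
\end{proof}

%=============

\section{Injective functions}
\label{sec:injective}

Let $\Conf_2(X) = \{(x,y) \in X \times X : x \ne y\}$.
A function $\Psi$ from $\Conf_2(X)$ to $\R^d$ or to $S^{d-1}$ is \emph{odd} if $\Psi(y,x) = -\Psi(x,y)$.

\begin{definition}[\cite{AFHSS}]
For an injective function $f \colon X \to \R^d$, the \emph{scale-invariant modulus of discontinuity} is $\alpha(f) = \delta(\Phi_f)$.
\end{definition}

\subsection{The lower bound on \texorpdfstring{$\alpha$}{alpha}}
\label{subsec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:injective} for metrizable $X$]
Suppose that $\alpha(f) < \theta_d$.
By Lemma~\ref{lem:hemisphere} there are open sets $U_i$ covering $\Conf_2(X)$ and vectors $w_i \in \R^d$ such that $\langle w_i, f(x)-f(y) \rangle > 0$ for all $(x,y) \in U_i$.
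Since $\Conf_2(X)$ is metrizable, it has a locally finite partition of unity $(\varphi_i)$ subordinate to $(U_i)$.
Then $F = \sum_i \varphi_i w_i$ is continuous, and $\langle F(x,y), f(x)-f(y) \rangle > 0$ whenever $x \ne y$.
Adding this inequality to the one for $(y,x)$ gives
\[
    \big\langle F(x,y) - F(y,x),\ f(x)-f(y) \big\rangle > 0.
\]
So the odd map $F(x,y)-F(y,x)$ has no zero, and dividing by its length gives an odd map $\Conf_2(X) \to S^{d-1}$, contrary to the hypothesis.
\end{proof}

The applications in~\cite{AFHSS} now follow from classical theorems about continuous maps.

\begin{corollary} \label{cor:applications}
Every injective function $f \colon X \to \R^d$ has $\alpha(f) \ge \theta_d$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a closed smooth $n$-manifold (resp.\ a finite $n$-dimensional complex) with no smooth (resp.\ piecewise linear) embedding into $\R^d$, and $d > \frac32(n+1)$.
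\item[(b)] $X = \RP^n$ with $n = 2^k$, and $d = 2n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), an odd map $\Conf_2(X) \to S^{d-1}$ would yield such an embedding by the theorems of Haefliger~\cite{Haefliger} and Weber~\cite{Weber}.
For (b) we use a theorem of Wu~\cite{Wu}: if a closed smooth $n$-manifold $X$ has an odd map $\Conf_2(X) \to S^{d-1}$, then its dual Stiefel--Whitney classes $\overline{w}_i$ vanish for $i \ge d-n$.
For $\RP^n$ with $n = 2^k$ we have $\overline{w} = (1+a)^{-n-1} = (1+a)^{n-1}$ in $(\Z/2)[a]/(a^{n+1})$, and so $\overline{w}_{n-1} \ne 0$.
\end{proof}

\begin{remark}
It is also shown in~\cite{AFHSS} that $\alpha(f) \ge c_{d-1,k}$ whenever $k \ge d-1$ and there is an odd map $h \colon S^k \to \Conf_2(X)$, such as $h(x) = (x,-x)$ for $X = S^k$.
Here $c_{d-1,k}$ is the infimal $t$ for which $S^k$ has an odd map to the complex of finite subsets of $S^{d-1}$ of diameter at most $t$.
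For this bound the argument of~\cite{GH-BU-VR} is already short.
Given $t > \alpha(f)$, use~\eqref{eq:lebesgue} to find a centrally symmetric triangulation of $S^k$ whose simplices have images of diameter less than $t$ under $\Phi_f \circ h$.
The values of $\Phi_f \circ h$ at the vertices define the required odd map.
\end{remark}

\subsection{Compact spaces without a metric}
\label{subsec:nonmetrizable}

The statement in~\cite{AFHSS} allows any compact space, although its proof needs a metric.
Since $\theta_d \le \pi$, the next proposition reduces the compact Hausdorff case of Theorem~\ref{thm:injective} to the case just proved.

\begin{proposition} \label{prop:metrizable}
If a compact Hausdorff space $X$ has an injective function $f \colon X \to \R^d$ with $\alpha(f) < \pi$, then $X$ is metrizable.
\end{proposition}

\begin{proof}
Fix $\theta$ with $\alpha(f) < \theta < \pi$.
Let $C(x)$ be the intersection of the sets $\overline{f(U)}$ over all neighborhoods $U$ of $x$, so that $f(x) \in C(x)$.
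Points $x \ne y$ have disjoint neighborhoods $U$ and $V$ with $\diam \Phi_f(U \times V) \le \theta$.
Passing to limits shows that
\begin{equation} \label{eq:cluster}
    \text{any two nonzero vectors in } C(x) - C(y) \text{ make an angle of at most } \theta.
\end{equation}

First, $C(x)$ has more than one point for only countably many $x$.
Indeed, choose distinct $a_x, b_x \in C(x)$ for each such $x$.
If there were uncountably many, then by second countability of $\R^{2d}$ some $(a_x,b_x)$ would be a limit of pairs $(a_y,b_y)$ with $y \ne x$.
The angle between $a_x - b_y$ and $b_x - a_y$ would then tend to $\pi$, contradicting~\eqref{eq:cluster}.

Second, each $C(y)$ contains only finitely many values of $f$.
Suppose that it contains $f(x_1), f(x_2), \dots$, where the $x_i \ne y$ are distinct.
Partition $S^{d-1}$ into finitely many sets of diameter less than $\pi - \theta$.
By Ramsey's theorem there are $i<j<k$ with $\Phi_f(x_j,x_i)$ and $\Phi_f(x_k,x_j)$ in the same set.
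Then $f(x_j)-f(x_i)$ and $f(x_j)-f(x_k)$ make an angle greater than $\theta$, contradicting~\eqref{eq:cluster} for the pair $(x_j,y)$.

It follows that $E = \{x : f(x) \in C(y) \text{ for some } y \ne x\}$ is countable.
Consider the countable family of closed sets consisting of the singletons in $E$ and the sets $\overline{f^{-1}(B)}$, where $B$ ranges over a countable base of $\R^d$.
For any $x \ne y$, some member contains $x$ but not $y$.
This is clear if $x \in E$, and otherwise $f(x) \notin C(y)$, so some $B \ni f(x)$ misses the image of a neighborhood of $y$.
By compactness, each neighborhood of $x$ contains a finite intersection of members that contain $x$.
Thus the finite intersections form a countable network for $X$.
A compact Hausdorff space with a countable network is second countable \cite[Theorem~3.1.19]{Engelking}, and hence metrizable.
\end{proof}

\begin{example}
Theorem~\ref{thm:injective} fails for compact spaces that are not Hausdorff.
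Let $X = \Z/8$, where the odd points are open and the smallest neighborhood of an even point $j$ is $\{j-1,j,j+1\}$.
If two pairs in $\Conf_2(X)$ agree in one coordinate and differ by $1$ in the other, then one of them lies in every neighborhood of the other, so a map to $S^1$ takes the same value at both.
The chain $(0,1), (0,2), (1,2), (1,3), \dots, (1,7), (1,0)$ shows that no such map is odd.
Now let $f(j) = e^{2\pi \mathrm{i} j/8} \in \mathbb{C} = \R^2$.
For integers $j<k<j+8$ we have $\Phi_f(k,j) = \mathrm{i}\, e^{\pi \mathrm{i} (j+k)/8}$.
On the smallest neighborhood of $(k,j)$ in $\Conf_2(X)$ these inequalities persist and $j+k$ varies by at most $4$.
Hence $\alpha(f) \le \pi/2 < \theta_2$.
\end{example}

%=============

\section{Almost \texorpdfstring{$r$}{r}-embeddings}
\label{sec:almost}

Throughout this section $K$ is a finite simplicial complex, realized in a Euclidean space, and $K^r$ carries the maximum metric.
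The \emph{deleted product} $\Conf_r^\Delta(K) \subseteq K^r$ is the compact set of $r$-tuples of points from pairwise disjoint faces.
Let
\[
    W = \{(z_1, \dots, z_r) \in (\R^d)^r : z_1 + \dots + z_r = 0\}.
\]
This space has dimension $d(r-1)$, and its orthogonal complement consists of the tuples $(z, \dots, z)$.
Let $P$ be the orthogonal projection onto $W$, which subtracts from each entry the mean of all entries.

\begin{definition}[\cite{AFHSS}]
For an almost $r$-injective function $f \colon K \to \R^d$, set $\alpha^{(r)}(f) = \delta(\Phi_f^{(r)})$, where $\Phi_f^{(r)}$ is the function from $\Conf_r^\Delta(K)$ to the unit sphere of $W$ given by
\[
    \Phi_f^{(r)}(x_1, \dots, x_r) = \frac{P(f(x_1), \dots, f(x_r))}{\|P(f(x_1), \dots, f(x_r))\|}.
\]
\end{definition}

Given a simplicial subdivision of $K$, the \emph{interpolant} of a function $f \colon K \to \R^d$ is the map $g \colon K \to \R^d$ that agrees with $f$ at the vertices of the subdivision and is affine on each of its simplices.
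The \emph{carrier} of a point is the smallest simplex of the subdivision containing it.
The carrier lies in every face of $K$ that contains the point.
Hence if $(x_1, \dots, x_r) \in \Conf_r^\Delta(K)$ and $\tau_i$ is the carrier of $x_i$, then
\begin{equation} \label{eq:carrier}
    \tau_1 \times \dots \times \tau_r \subseteq \Conf_r^\Delta(K).
\end{equation}

\subsection{The Tverberg and van Kampen--Flores bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
Suppose that $\alpha^{(r)}(f) < \theta_{d(r-1)}$, and take $\rho$ as in~\eqref{eq:lebesgue} for $\Phi_f^{(r)}$ and $t = \theta_{d(r-1)}$.
Subdivide $K$ into simplices of diameter less than $\rho$, and let $g$ be the interpolant of $f$.
Let $(x_1, \dots, x_r) \in \Conf_r^\Delta(K)$, and let $T$ be the product of carriers in~\eqref{eq:carrier}.
Since $\diam T < \rho$, Lemma~\ref{lem:hemisphere} gives $w \in W$ with $\langle w, \Phi_f^{(r)} \rangle > 0$ on $T$.
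The function
\[
    (y_1, \dots, y_r) \longmapsto \big\langle w,\ P(g(y_1), \dots, g(y_r)) \big\rangle
\]
is affine on the polytope $T$.
It is positive at the vertices of $T$, where $g$ may be replaced by $f$, and so it is positive at $(x_1, \dots, x_r)$.
Hence $g(x_1), \dots, g(x_r)$ are not all equal.
Thus $g$ is an almost $r$-embedding, contrary to the hypothesis.

The last assertion follows from the topological Tverberg theorem~\cite{BSS, Ozaydin, Volovikov}, which says that $\Delta_{(r-1)(d+1)}$ has no almost $r$-embedding into $\R^d$ when $r$ is a prime power.
\end{proof}

The case $r=2$ recovers the quantified van Kampen--Flores theorem of~\cite{AFHSS}.

\begin{corollary}
Let $d \ge 1$, and let $f \colon \sk_d(\Delta_{2d+2}) \to \R^{2d}$ be almost $2$-injective.
Then $\alpha^{(2)}(f) \ge \theta_{2d}$.
If $f$ is injective, then also $\alpha(f) \ge \theta_{2d}$.
\end{corollary}

\begin{proof}
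The van Kampen--Flores theorem~\cite{Flores, vanKampen} says that this complex has no almost $2$-embedding into $\R^{2d}$, so Theorem~\ref{thm:tverberg} applies.
For injective $f$, the isometry $z \mapsto (z,-z)/\sqrt2$ identifies $\Phi_f^{(2)}$ with a restriction of $\Phi_f$, and therefore $\alpha(f) \ge \alpha^{(2)}(f)$.
\end{proof}

\subsection{Modulus of discontinuity and \texorpdfstring{$r$}{r}-thickness}

\begin{definition}[\cite{AFHSS}]
The \emph{$r$-thickness} of a function $f \colon K \to \R^d$ is
\[
    \kappa^{(r)}(f) = \inf_{(x_1, \dots, x_r) \in \Conf_r^\Delta(K)} \frac1r \Big( \sum_{i,j=1}^r \|f(x_i)-f(x_j)\|^2 \Big)^{1/2}.
\]
\end{definition}

We bound this quantity using the variance estimate familiar from proofs of Jung's theorem, applied in $\R^d$ to one carrier at a time.

\begin{proof}[Proof of Theorem~\ref{thm:thickness}]
We may assume that $\delta(f)$ is finite.
Let $t > \delta(f)$, and use~\eqref{eq:lebesgue} to subdivide $K$ so that $\diam f(\tau) < t$ for every simplex $\tau$.
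The interpolant $g$ is not an almost $r$-embedding, so $g(x_1) = \dots = g(x_r) = p$ for some $(x_1, \dots, x_r) \in \Conf_r^\Delta(K)$ and some $p \in \R^d$.
By Carath\'eodory's theorem, the carrier of $x_i$ has a random vertex $v_i$, taking at most $d+1$ values, with $\E f(v_i) = p$.
An independent copy $v_i'$ equals $v_i$ with probability at least $\frac{1}{d+1}$, and so
\[
    \E\|f(v_i)-p\|^2 = \tfrac12\, \E\|f(v_i)-f(v_i')\|^2 \le \tfrac{d}{2(d+1)}\, t^2.
\]
Choose $v_1, \dots, v_r$ independently.
Variances add, so $\E\|f(v_i)-f(v_j)\|^2 \le \frac{d}{d+1}\, t^2$ for $i \ne j$.
By~\eqref{eq:carrier} the tuple $(v_1, \dots, v_r)$ always lies in $\Conf_r^\Delta(K)$, whence
\[
    r^2\, \kappa^{(r)}(f)^2 \le \sum_{i \ne j} \E\|f(v_i)-f(v_j)\|^2 \le r(r-1)\, \tfrac{d}{d+1}\, t^2.
\]
Letting $t$ decrease to $\delta(f)$ completes the proof.
\end{proof}

\end{document}
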